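\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\apm}{\alpha_\pm}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\uin}{u^{\rm in}}

\title[Expansions to all orders with generic initial data]
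{Validity to all orders of the formal expansions in the Allen-Cahn
equation and the FitzHugh-Nagumo system with generic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35B25, 35C20, 35R35}
\keywords{Singular perturbation, asymptotic expansion, generation of
interface, eternal solution, Allen-Cahn equation, FitzHugh-Nagumo system}

\begin{document}

\begin{abstract}
Alfaro and Matano justified the principal term of the formal expansions
for Allen-Cahn and FitzHugh-Nagumo type problems with unprepared initial
data, and left the higher order terms open. For the Allen-Cahn equation
with smooth data we justify the expansion to every order. The generation
of the interface selects the free coefficients of the expansion, which
turn out to be polynomials in $|\ln\ep|$, and we compute the leading ones.
For the cubic nonlinearity, the distance to the mean curvature flow is in
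general of exact order $\ep^2|\ln\ep|$. For systems, and for $C^2$ initial
data, we justify to every order the profile of the layer and its law of
motion at positive times.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

This paper is concerned with the fine structure, as $\ep\to0$, of the
solution $u^\ep$ of the Allen-Cahn type problem
\[
({\rm P}^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)-\ep g(x,t,u,\ep)\big)
 &\text{in }\Omega\times(0,\infty)\\
\partial_\nu u=0 &\text{on }\partial\Omega\times(0,\infty)\\
u(x,0)=u_0(x) &\text{in }\Omega,
\end{cases}
\]
and of the solution $(u^\ep,v^\ep)$ of the reaction-diffusion system
\[
({\rm RD}^\ep)\quad
\begin{cases}
u_t=\Delta u+\ep^{-2}\big(f(u)-\ep g(u,v,\ep)\big)
 &\text{in }\Omega\times(0,\infty)\\
v_t=D\Delta v+h(u,v) &\text{in }\Omega\times(0,\infty)\\
\partial_\nu u=\partial_\nu v=0 &\text{on }\partial\Omega\times(0,\infty)\\
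u(x,0)=u_0(x),\quad v(x,0)=v_0(x) &\text{in }\Omega.
\end{cases}
\]
The choice $g=f_1(u)+v$, $h=\alpha u-\beta v$ gives the FitzHugh-Nagumo
system.

The method of matched expansions describes the transition layer of $u^\ep$
by a series in $\ep$, which can be computed to any order. This series is
known to be accurate when the initial data are built from it. Data that do
not depend on $\ep$ behave differently. The solution first has to create
its layer, through an instability that amplifies errors by a factor
$\ep^{-1}$, and the formal calculation does not say where the layer
appears. For such data Alfaro and Matano \cite{AM} proved that $u^\ep$
agrees with the first term of the series up to an error $o(1)$ and an
unspecified displacement of size $\cO(\ep)$. They pointed out that the
corresponding question for the other terms was open.

We answer this question. For $({\rm P}^\ep)$ both the profile and the
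position of the layer have complete expansions, provided that powers of
$|\ln\ep|$ are admitted; without them the statement is false. For
$({\rm RD}^\ep)$ the profile and the velocity of the layer are given by
the formal series to every order.

\subsection{Notation and assumptions}\label{ss:assumptions}

Our hypotheses are those of \cite{AHM,AM}, except that the nonlinearities
are $C^\infty$, as they must be for the whole series to make sense.

The domain $\Omega\subset\R^N$, $N\geq2$, is smooth and bounded, with outer
normal $\nu$. The function $f\in C^\infty(\R)$ vanishes only at three
points $\am<a<\ap$, and
\[
f'(\apm)<0,\qquad \lambda:=f'(a)>0,\qquad \int_{\am}^{\ap}f(u)\,du=0 .
\]
The function $g$ is $C^\infty$ in all its arguments, including
$\ep\in[0,1]$. In $({\rm P}^\ep)$ we suppose $\partial_\nu g=0$ on
$\partial\Omega$; this serves only to quote \cite{AHM,AM}. In
$({\rm RD}^\ep)$ we suppose that $D>0$, that $h$ is $C^\infty$, and that
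for each bounded interval $I$ there are arbitrarily large $M$ with
$h(u,-M)\geq0\geq h(u,M)$ for $u\in I$. The solutions are then bounded on
bounded time intervals, uniformly for small $\ep$.

The data $u_0,v_0\in C^2(\bar\Omega)$ do not depend on $\ep$. The set
$\Gamma_0:=\{u_0=a\}\subset\subset\Omega$ is a closed hypersurface of class
$C^{3+\delta}$ for some $\delta>0$, on which $\nabla u_0\neq0$. We have
$u_0<a$ inside $\Gamma_0$ and $u_0>a$ outside. Throughout,
\[
L:=\lambda^{-1}|\ln\ep|,\qquad t^\ep:=\ep^2L,\qquad
\Gamma^\ep_t:=\{x\in\Omega:\,u^\ep(x,t)=a\}.
\]

Let $U_0$ be the increasing solution of $U_0''+f(U_0)=0$ with
$U_0(\pm\infty)=\apm$ and $U_0(0)=a$. We put
\[
\cL:=\partial_z^2+f'(U_0),\qquad
c_0:=\Big(\int_\R U_0'^2\,dz\Big)^{-1},\qquad
\Pi F:=c_0\int_\R FU_0'\,dz .
\]
The top of the spectrum of $\cL$ in $L^2(\R)$ is the simple eigenvalue $0$,
with eigenfunction $U_0'$. We denote by $\gamma_*$ its distance to the rest
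of the spectrum, so that $0<\gamma_*\leq\min|f'(\apm)|$.

\subsection{Known results for the singular limit}\label{ss:known}

As $\ep\to0$, $u^\ep$ tends to a step function $\tilde u$ equal to $\am$
inside and to $\ap$ outside a hypersurface $\Gamma_t$. This hypersurface
starts from $\Gamma_0$ and moves by
\begin{equation}\label{limit}
V_n+(N-1)\kappa=c_0\int_{\am}^{\ap}g|_{\ep=0}\,du ,
\end{equation}
where $V_n$ is the outward normal velocity and $\kappa$ the mean curvature.
For the system, $g$ is evaluated at $v=\tilde v$, where
$\tilde v_t=D\Delta\tilde v+h(\tilde u,\tilde v)$,
$\partial_\nu\tilde v=0$ and $\tilde v(\cdot,0)=v_0$.

\begin{remark}[Regularity of the limit]\label{rem:smooth}
Each limit problem has a unique classical solution on a maximal interval
$[0,T^{max})$; see \cite{AHM}. We fix $0<T<T_1<T^{max}$. The interface is
$C^\infty$ for $t>0$ by the usual Schauder bootstrap \cite{LSU}. For the
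system one alternates between the transmission problem for $\tilde v$,
which makes the trace of $\tilde v$ as regular as the interface, and
\eqref{limit}, which gains two derivatives. For $({\rm P}^\ep)$ with
$u_0\in C^\infty$, the interface is $C^\infty$ up to $t=0$.
\end{remark}

For well-prepared data, expansions of arbitrary order go back to de Mottoni
and Schatzman \cite{MS2}; see also \cite{CHL} and, for recent refinements,
\cite{AFLM}. Other error estimates for prepared data are in \cite{BP,FLS}.

For data independent of $\ep$, the generation of the interface was studied
in \cite{MS1}. Chen \cite{C1,C2} located the layer within
$\cO(\ep|\ln\ep|)$ of $\Gamma_t$, and Alfaro, Hilhorst and Matano
\cite{AHM} within $\cO(\ep)$. The result of \cite{AM} combines the latter
bound with a Liouville theorem of Berestycki and Hamel \cite{BH}.
Stochastic forcing is treated in \cite{AAKM} and random data in \cite{HLR},
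again at leading order. As far as we know, \cite{AHM,AM} contain the most
precise information available on the position and the profile in our
setting.

A related line of work concerns the uniform regularity of the level sets.
Wang and Wei \cite{WW} proved $C^{2,\alpha}$ estimates for stable
stationary solutions. Nguyen and Wang \cite{NW} gave a parabolic
counterpart under entropy and curvature bounds; see also \cite{AT} for a
free boundary variant. Theorem~\ref{th:RD} below contains estimates of all
orders for the solutions considered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s:results}

We first describe the formal series; the details are in
subsection~\ref{ss:formal}. Let $X(\cdot,t):\Sigma\to\Gamma_t$ be a
parametrization by a fixed closed manifold, with $X_t$ parallel to the
outer unit normal $\nn$. When $u_0$ is smooth we take $\Sigma=\Gamma_0$ and
$X(s,0)=s$. Near $\Gamma_t$ write $x=X(s,t)+r\nn(s,t)$, so that $r=d(x,t)$
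is the signed distance. The heat operator becomes
\begin{equation}\label{heat}
\partial_t-\partial_r^2-A\,\partial_r-\cB,\qquad A:=\Delta d-d_t .
\end{equation}
Here $\cB$ is a second order elliptic operator in $s$, without zeroth order
term, whose coefficients are smooth in $(r,s,t)$. At $r=0$ we have
$\cB=\Delta_{\Gamma_t}$, $A=V_n+(N-1)\kappa$ and $A_r=-\sum\kappa_i^2$, the
$\kappa_i$ being the principal curvatures. With $r=\ep z$ the equation
reads
\begin{equation}\label{N}
\cN[u]:=\ep^2(u_t-\cB u)-u_{zz}-f(u)-\ep(Au_z-g)=0 .
\end{equation}
The inner expansion is a formal solution of \eqref{N} of the form
\begin{equation}\label{inner}
U_0(z-\theta)+\sum_{k\geq1}\ep^kU_k(z-\theta,s,t),\qquad
\theta=\sum_{k\geq0}\ep^k\theta_k(s,t),
\end{equation}
where, for $k\geq1$, $U_k(\xi,s,t)$ vanishes at $\xi=0$ and grows at most
polynomially in $\xi$. The solvability conditions are \eqref{limit} and
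\begin{equation}\label{thetak}
\partial_t\theta_k=\cJ\theta_k+F_k,\qquad
\cJ:=\Delta_{\Gamma_t}+\sum_i\kappa_i^2
+c_0\int_{\am}^{\ap}\nn\cdot\nabla_xg|_{\ep=0}\,du,
\end{equation}
with $F_k$ known from the previous steps. The whole series is determined by
the initial values $\theta_k(\cdot,0)$, and the formal calculation leaves
these free. Set
\[
\uin_K:=\sum_{k=0}^K\ep^kU_k\Big(z-\sum_{j=0}^K\ep^j\theta_j,\,s,\,t\Big).
\]
Away from $\Gamma_t$ there are the outer expansions
$u_K^\pm=\apm+\cO(\ep)$, truncated at order $\ep^K$. They involve no free
data, and $u_K^\pm=\apm$ if $g=0$. We define $u_K^\ep:=\uin_K$ where
$|d|\leq\ep L^2$, and $u^\ep_K:=u_K^\pm$ where $\pm d>\ep L^2$.

One more object enters the statement. The equation
$\Phi_\sigma=\Phi_{zz}+f(\Phi)$ has a distinguished eternal solution with
$\Phi=a+ze^{\lambda\sigma}+\cdots$ as $\sigma\to-\infty$
(Lemma~\ref{lem:Phi}). As $\sigma\to+\infty$ it converges to $U_0(z-z_f)$,
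where the number $z_f$ depends only on $f$.

\begin{theorem}[Complete expansion for Allen-Cahn]\label{th:AC}
Let the assumptions of subsection~\ref{ss:assumptions} hold, with
$u_0\in C^\infty(\bar\Omega)$, and let $u^\ep$ solve $({\rm P}^\ep)$. There
are functions $\Theta_{k,l}\in C^\infty(\Gamma_0)$, independent of $\ep$,
such that the formal expansion with initial values
\[
\theta_k(s,0)=\Theta_k(s,L):=\sum_{l=0}^k\Theta_{k,l}(s)L^l
\]
has the following properties. Given $K\geq0$ and $0<\gamma<\gamma_*$, there
is $C>0$ such that, for all small $\ep$:
\begin{enumerate}
\item[{\rm(i)}] For $t^\ep+C\ep^2\leq t\leq T$, the level set
$\Gamma^\ep_t$ is a smooth graph $r=\ep\theta^\ep(s,t)$, and
\[
\Big|\theta^\ep-\sum_{k=0}^K\ep^k\theta_k\Big|
\leq C\Big((\ep L)^{K+1}+e^{-\gamma(t-t^\ep)/\ep^2}\Big).
\]
Here $\theta_k=\sum_{l\leq k}\theta_{k,l}(s,t)L^l$, with $\theta_{k,l}$
smooth and independent of $\ep$.
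\item[{\rm(ii)}] For $x\in\bar\Omega$ and $t^\ep\leq t\leq T$,
\[
|u^\ep(x,t)-u_K^\ep(x,t)|
\leq C\Big(\ep^{K+1}L^C+e^{-\gamma(t-t^\ep)/\ep^2}\Big).
\]
\item[{\rm(iii)}] We have $\partial_t\theta_{1,1}=\cJ\theta_{1,1}$, and
\begin{align*}
\Theta_{0,0}&=z_f+\frac{g(s,0,a,0)}{f'(a)|\nabla u_0|},\\
\Theta_{1,1}&=-\frac{\partial_\nn^2u_0}{|\nabla u_0|}
+\frac{f''(a)}{f'(a)}|\nabla u_0|-c_0\int_{\am}^{\ap}g(s,0,u,0)\,du .
\end{align*}
\end{enumerate}
\end{theorem}

Already for $K=0$ this identifies the limit of the displacement
$\theta^\ep$, which was only known to be bounded. It also gives a rate, and
replaces the condition $t\geq\mu t^\ep$, $\mu>1$, of \cite{AM} by
$(t-t^\ep)/\ep^2\to\infty$. The logarithms cannot be avoided, even for
$f(u)=u-u^3$.

\begin{corollary}[Exact rate of convergence]\label{cor:rate}
In Theorem~\ref{th:AC}, let $f$ be odd and $g=0$. Then, for each fixed
$t\in(0,T]$, the Hausdorff distance satisfies
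\[
d_{\mathcal H}(\Gamma_t^\ep,\Gamma_t)=c(t)\,\ep^2|\ln\ep|+\cO(\ep^2).
\]
If $\partial_\nn^2u_0\equiv0$ on $\Gamma_0$ then $c\equiv0$. Otherwise
$c(t)>0$ for all $t\in(0,T]$.
\end{corollary}

\begin{remark}[The waiting time]
The exponential term in (ii) is negligible on $[\mu t^\ep,T]$ when
$\mu>1+(K+1)\lambda/\gamma_*$. A linear growth of $\mu$ with $K$ is
necessary. Indeed, if $g=0$ and $\max u_0<\ap$, comparison with the
ordinary differential equation gives
$u^+_K-u^\ep\geq c\,\ep^{\mu|f'(\ap)|/\lambda}$ at $t=\mu t^\ep$.
\end{remark}

We turn to systems. Here we center the expansion at the true level set, as
in part (ii) of \cite[Theorem 2.1]{AM}. Let an arbitrary smooth family of
parametrized hypersurfaces be given, with two smooth functions $y_0,y_1$ of
$(s,t)$. In the associated coordinates $\partial_t-\Delta$ still has the
form \eqref{heat}, and $\partial_t-D\Delta$ has the similar form
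$\partial_t-D\partial_r^2-\tilde A\partial_r-\tilde\cB$. We seek formal
series $U=\sum\ep^kU_k(z,s,t)$, $Y=\sum\ep^kY_k(z,s,t)$ and
$\hat A=\sum\ep^kA_k(s,t)$, with coefficients of polynomial growth in $z$,
such that
\begin{equation}\label{formalRD}
\begin{cases}
\ep^2(U_t-\cB U)=U_{zz}+f(U)+\ep(A-A|_{r=0}+\hat A)U_z-\ep g,\\
\ep^2(Y_t-\tilde\cB Y)=DY_{zz}+\ep\tilde AY_z+\ep^2h(U,Y),\\
U=a,\quad Y=y_0,\quad Y_z=\ep y_1\quad\text{at }z=0 .
\end{cases}
\end{equation}
The first terms are $U_0(z)$ and $Y_0=y_0$. At order $k\geq1$, both
$\cL U_k+A_{k-1}U_0'$ and $\partial_z^2Y_k$ are prescribed by earlier
terms. This determines $U_k$, $A_{k-1}$ and $Y_k$ (Lemma~\ref{lem:L}). The
formal law of motion is $V_n+(N-1)\kappa=\hat A$, and its first term is
\eqref{limit}.

We write $U_k^\ep,Y_k^\ep,A_k^\ep$ for these coefficients when the
hypersurfaces are the $\Gamma_t^\ep$, parametrized by
$X+\ep\theta^\ep\nn$, and $y_0,y_1$ are the traces $y_0^\ep,y_1^\ep$ of
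$v^\ep$ and of its normal derivative. In this case $z=d^\ep/\ep$, where
$d^\ep$ is the signed distance to $\Gamma^\ep_t$.

\begin{theorem}[Validity to all orders for the system]\label{th:RD}
Let the assumptions of subsection~\ref{ss:assumptions} hold, and let
$(u^\ep,v^\ep)$ solve $({\rm RD}^\ep)$. Fix $0<t_0<T$, integers $K,m\geq0$
and $\delta>0$. Then the following hold on $[t_0,T]$ as $\ep\to0$.
\begin{enumerate}
\item[{\rm(i)}] The height $\ep\theta^\ep$ of $\Gamma^\ep_t$ over
$\Gamma_t$ is $\cO(\ep^{1-\delta})$ in $C^m$, and $y_0^\ep,y_1^\ep$ are
bounded in $C^m$. Hence each derivative of $U_k^\ep,Y_k^\ep,A_k^\ep$ is
bounded by a polynomial in $z$ independent of $\ep$.
\item[{\rm(ii)}] In $C^m$ with respect to $(z,s,t)$, on $|z|\leq L^2$,
\[
u^\ep=\sum_{k=0}^K\ep^kU^\ep_k+\cO(\ep^{K+1-\delta}),\qquad
v^\ep=\sum_{k=0}^K\ep^kY^\ep_k+\cO(\ep^{K+1-\delta}),
\]
and $\Gamma_t^\ep$ satisfies
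$V_n+(N-1)\kappa=\sum_{k\leq K}\ep^kA_k^\ep+\cO(\ep^{K+1})$.
\item[{\rm(iii)}] With $U_1$ computed from the limit
$(\Gamma,\tilde v)$, uniformly for $|d^\ep|\leq\ep L^2$,
\[
u^\ep=U_0(d^\ep/\ep)+\ep U_1(d^\ep/\ep,s,t)+\cO(\ep^{2-\delta}).
\]
\end{enumerate}
The same is true for $({\rm P}^\ep)$, with all references to $v^\ep$
deleted.
\end{theorem}

Theorem~\ref{th:RD} needs no additional smoothness of the initial data. On
the other hand, it does not expand the displacement $\theta^\ep$ itself
with coefficients independent of $\ep$. We do not prove such an expansion
for systems, where $\tilde v$ has a further initial layer of width
$\sqrt t$ around $\Gamma_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proof}

For Theorem~\ref{th:AC} we follow $u^\ep$ near the interface through three
overlapping stages:
\begin{itemize}
\item[(a)] while $u^\ep-a$ is small, it is described by a series in $\ep$
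and $\ep e^{\lambda t/\ep^2}$ with polynomial coefficients
(subsection~\ref{ss:early});
\item[(b)] around $t=t^\ep$, it is described by a series of eternal
solutions, whose behavior in the future selects the $\Theta_k$
(subsection~\ref{ss:eternal});
\item[(c)] afterwards, it is trapped between two perturbations of
\eqref{inner} (subsection~\ref{ss:ii}).
\end{itemize}
Stages (a) and (b) last a time $\cO(\ep^2L)$. A crude stability estimate
therefore loses only a fixed power of $\ep$, and we recover it by taking
more terms. The proof of Theorem~\ref{th:RD} rests instead on uniform
bounds for the derivatives along the layer (subsection~\ref{ss:smooth}).

\subsection{Results from the literature}

The first two lemmas apply to both problems.

\begin{lemma}[{\cite[Theorems 1.3, 1.11 and 1.13]{AHM}}]\label{lem:AHM}
For each $\eta>0$ there is $C_0$ such that, for small $\ep$ and
$t^\ep\leq t\leq T_1$, we have $|u^\ep-\apm|\leq\eta$ wherever
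$\pm d\geq C_0\ep$. For the system, moreover,
$|v^\ep-\tilde v|\leq C\ep$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 2.1 and 2.2]{AM}}]\label{lem:AM}
For small $\ep$ and $2t^\ep\leq t\leq T_1$, the set $\Gamma_t^\ep$ is a
graph $r=\ep\theta^\ep(s,t)$ with $|\theta^\ep|\leq C$. For these times,
$u^\ep-U_0(z-\theta^\ep)\to0$ uniformly in a fixed tubular neighborhood of
$\Gamma_t$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.1]{FM}}]\label{lem:FM}
Let $w_\sigma=w_{zz}+f(w)$ on $\R\times(0,\infty)$, with
$\am\leq w\leq\ap$ and
$\limsup_{z\to-\infty}w(z,0)<a<\liminf_{z\to+\infty}w(z,0)$. Then there are
$z_*\in\R$ and $C,\gamma_0>0$ such that
$|w(z,\sigma)-U_0(z-z_*)|\leq Ce^{-\gamma_0\sigma}$.
\end{lemma}

\subsection{The linearized operator and the formal series}\label{ss:formal}

Let $\jz:=(1+z^2)^{1/2}$ and $|F|_n:=\sup\jz^{-n}|F|$. We denote by $\cP$
the space of smooth functions of $z\in\R$, and possibly of $s$ and $t$,
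each derivative of which has $|\cdot|_n$ finite for some $n$.

\begin{lemma}\label{lem:L}
{\rm(a)} For $F\in\cP$, the problem $\cL\psi=F$, $\psi(0)=0$ has a solution
in $\cP$ if and only if $\Pi F=0$. The solution is unique, and
$|\psi|_n\leq C_n|F|_n$.

{\rm(b)} For $n\geq0$, $0<\gamma<\gamma_*$ and $\sigma\geq0$,
\[
|e^{\sigma\cL}F-(\Pi F)U_0'|_n\leq Ce^{-\gamma\sigma}|F|_n .
\]
\end{lemma}

\begin{proof}
Both facts are classical. In (a), necessity follows by integration by
parts, and uniqueness holds because solutions of $\cL\psi=0$ independent of
$U_0'$ grow exponentially. If $\Pi F=0$, we integrate
\begin{equation}\label{wronski}
\big(U_0'^2(\psi/U_0')'\big)'=U_0'\,\cL\psi
\end{equation}
first from $\pm\infty$ and then from $0$. The bound follows since $U_0'$ is
comparable to $\exp(-|f'(\apm)|^{1/2}|z|)$ as $z\to\pm\infty$.

For (b), take $\gamma<\gamma'<\gamma_*$ and write $f'(U_0)=-m+\chi$ with
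$m(z)\geq\gamma'$ and $\chi\in C_c^\infty(\R)$. Let
$\psi:=e^{\sigma(\partial_z^2-m)}F$. For large $R$, the function
$e^{-\gamma\sigma}(R^2+z^2)^{n/2}$ is a supersolution of the equation for
$\psi$, so $|\psi|_n\leq Ce^{-\gamma\sigma}|F|_n$. Now
\[
e^{\sigma\cL}F=\psi(\sigma)
+\int_0^\sigma e^{(\sigma-\sigma')\cL}\chi\psi(\sigma')\,d\sigma' .
\]
By the spectral theorem, $G\mapsto e^{\sigma\cL}G-(\Pi G)U_0'$ maps $L^2$
to $H^1\subset L^\infty$ with norm at most
$C(1+\sigma^{-1/2})e^{-\gamma'\sigma}$. Hence $e^{\sigma\cL}F$ tends to a
multiple of $U_0'$ at the stated rate. The multiple is $\Pi F$, because
$\Pi$ is conserved.
\end{proof}

The use of a height function in \eqref{inner} follows \cite{CHL}. For
$u=U(\xi,s,t)$ with $\xi=z-\theta(s,t)$, equation \eqref{N} becomes
\begin{multline}\label{shifted}
\ep^2(U_t-\cB U)-U_{\xi\xi}-f(U)=\ep(AU_\xi-g)\\
+\ep^2\big[(\theta_t-\cB\theta)U_\xi-2\nabla\theta\cdot\nabla U_\xi
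+|\nabla\theta|^2U_{\xi\xi}\big].
\end{multline}
Here $\nabla=\nabla_s$, the scalar product is given by the principal part
of $\cB$, and all coefficients are taken at $r=\ep(\xi+\theta)$. At order
$\ep$ we find $\cL U_1=g-AU_0'$, with $r=\ep=0$ and $u=U_0$ in the
coefficients. This is solvable by \eqref{limit}. At order $\ep^{k+2}$,
\[
-\cL U_{k+2}=(\partial_t\theta_k-\Delta_{\Gamma_t}\theta_k+A_r\theta_k)U_0'
-g_r\theta_k+b_k(s,t)U_0''+R_k,
\]
where $b_0=|\nabla\theta_0|^2$, $b_k=2\nabla\theta_0\cdot\nabla\theta_k$
for $k\geq1$, and $R_k\in\cP$ depends only on $U_0,\dots,U_{k+1}$ and
$\theta_0,\dots,\theta_{k-1}$. Since $\Pi U_0''=0$, the solvability
condition is \eqref{thetak} with $F_k=-\Pi R_k$. This linear equation
determines $\theta_k$ on $[0,T]$ from its initial value, and
Lemma~\ref{lem:L} then gives $U_{k+2}$.

Suppose that each $\theta_k(\cdot,0)$ is a polynomial of degree at most $k$
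in a parameter $L$. By induction, so are $\theta_k$ and $U_{k+2}$. In
particular $F_1$ does not depend on $L$, whence
$\partial_t\theta_{1,1}=\cJ\theta_{1,1}$. By Taylor's formula,
\begin{equation}\label{residual}
\cN[\uin_n]=\cO(\ep^{n+1}L^C)\qquad\text{for }|z|\leq3L^2,\ 0\leq t\leq T .
\end{equation}

The outer series are $\apm+\sum_{k\geq1}\ep^ko_k^\pm(x,t)$, where
$f'(\apm)o_k^\pm$ is prescribed by the earlier terms. To the series with
the sign $+$ we add a boundary layer $\sum_{k\geq2}\ep^kB_k$, cut off away
from $\partial\Omega$. Here $B_k$ is a function of
$\varrho={\rm dist}(x,\partial\Omega)/\ep$, of the nearest boundary point
and of $t$. It is the exponentially decaying solution of an equation
$\partial^2_\varrho B_k+f'(\ap)B_k=G_k$ with
$\partial_\varrho B_k|_{\varrho=0}=\partial_\nu o^+_{k-1}$, where $G_k$ is
given by the earlier terms and decays exponentially. The sums $u_n^\pm$
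over $k\leq n$ satisfy the equation, multiplied by $\ep^2$, up to
$\cO(\ep^{n+1})$, and $\partial_\nu u_n^+=\cO(\ep^n)$.

\subsection{The early stage}\label{ss:early}

Until the end of subsection~\ref{ss:i} we are in the setting of
Theorem~\ref{th:AC}. We translate $u$ so that $a=0$. We also modify $f$ and
$g$ for large $|u|$ so that they are bounded with all their derivatives;
this does not affect $u^\ep$. Put
\[
\Lambda:=\sup|f'|,\qquad \tau:=t/\ep^2,\qquad \sigma:=\tau-L,\qquad
\rho:=\ep e^{\lambda\tau}=e^{\lambda\sigma}.
\]
Equation \eqref{N} becomes
\begin{equation}\label{fast}
u_\tau=u_{zz}+f(u)+\ep(Au_z-g)+\ep^2\cB u,
\qquad (r,t)=(\ep z,\ep^2\tau).
\end{equation}
In the next lemma $\rho$ and $\ep$ are independent indeterminates,
$\partial_\tau\rho=\lambda\rho$, and $f,g,A,\cB$ are replaced by their
Taylor series at $r=t=u=\ep=0$.

\begin{lemma}\label{lem:series}
Equation \eqref{fast} has a formal solution
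\[
w=\sum_{j,m\geq0,\ j+m\geq1}\rho^j\ep^mP_{j,m}(z,s,\tau)
\]
which reduces for $\tau=0$, $\rho=\ep$ to the Taylor series of
$u_0(s+\ep z\nn)$. Each $P_{j,m}$ is a polynomial in $(z,\tau)$ with
coefficients in $C^\infty(\Gamma_0)$. Its degree in $\tau$ is at most $m$,
and its degree in $z$ is at most $j+2m$.
\end{lemma}

\begin{proof}
We use induction on $k=j+m$. The conditions at level $k$ are
\begin{equation}\label{Pjm}
\big((j-1)\lambda+\partial_\tau-\partial_z^2\big)P_{j,m}=Q_{j,m},\qquad
\sum_{j+m=k}P_{j,m}\big|_{\tau=0}=\frac{z^k}{k!}\,\partial_\nn^ku_0,
\end{equation}
where the polynomial $Q_{j,m}$ is known from the lower levels. For
$j\neq1$ the operator is invertible on polynomials, by a finite Neumann
series. For $j=1$ it is the heat operator, and the second condition
supplies a polynomial initial value. Thus all $P_{j,m}$ are determined.

Give $z^i\tau^l$ the weight $i+2l$. We claim that $P_{j,m}$ has degree at
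most $m$ in $\tau$ and weight at most $j+2m$, and that $P_{0,m}$ has weight
at most $2m-2$. The first two bounds hold for $\ep$, $\ep z$ and
$\ep^2\tau$, and they are preserved by products and derivatives. So they
hold for $Q_{j,m}$. If $j\leq1$, each term of $Q_{j,m}$ contains one of the
explicit factors $\ep$ of \eqref{fast} or a factor $\ep^{m'}P_{0,m'}$, and
therefore has weight at most $j+2m-2$.

For $j\neq1$ the inverse operator raises neither the degree nor the weight,
and the claim follows. For $j=1$ the initial value has degree at most
$\max(k,2k-2)\leq2m+1$ and the source has weight at most $2m-1$. Hence
$P_{1,m}$ has weight at most $2m+1$, and so degree at most $m$ in $\tau$.
\end{proof}

Let $b:=|\nabla u_0(s)|$ and $z_1:=g(s,0,0,0)/(\lambda b)$. At level one,
$P_{0,1}=bz_1$ and $P_{1,0}=b(z-z_1)$. It follows that
$P_{j,0}=b^jp_j(z-z_1)$, where $\sum_{j\geq1}e^{j\lambda\sigma}p_j(z)$ is
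the unique formal solution of
\begin{equation}\label{1D}
\Phi_\sigma=\Phi_{zz}+f(\Phi)
\end{equation}
with polynomial coefficients and $p_1=z$. Note that $\deg p_j\leq j$.

\subsection{Eternal solutions and the initial shift}\label{ss:eternal}

Let $\cE_J$ be the space of smooth functions of
$(z,s,\sigma)\in\R\times\Gamma_0\times\R$ each derivative of which is
bounded, on every half-line $\sigma\leq\sigma_0$, by
\begin{equation}\label{EJ}
Ce^{J\lambda\sigma}(\jz+|\sigma|)^n\quad\text{for some }C,n .
\end{equation}
For polynomials $P_j$ in $(z,\sigma)$, we write
$W\sim\sum_je^{j\lambda\sigma}P_j$ if
$W-\sum_{j<J}e^{j\lambda\sigma}P_j\in\cE_J$ for all $J$. Let $\cD$ be the
space of smooth functions on $\{\sigma\geq0\}$ each derivative of which is
$\cO(e^{-\gamma\sigma}\jz^n)$ for some $n$ and all $\gamma<\gamma_*$.

\begin{lemma}\label{lem:ancient}
Let $|c|\leq\Lambda<J\lambda$. The equation $W_\sigma=W_{zz}+cW+F$ has at
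most one solution bounded by \eqref{EJ}. If $c\in\cE_0$ and $F\in\cE_J$, it
has a solution in $\cE_J$.
\end{lemma}

\begin{proof}
The fundamental solution between times $\sigma'<\sigma$ is at most
$e^{\Lambda(\sigma-\sigma')}$ times the heat kernel. Suppose that $F$ and a
datum at time $\sigma_1$ are bounded by \eqref{EJ}. Since
$J\lambda>\Lambda$, Duhamel's formula bounds the solution by \eqref{EJ}
with a constant independent of $\sigma_1$. Moreover the contribution of the
datum tends to $0$ as $\sigma_1\to-\infty$. This gives uniqueness.

For existence we take the datum $0$ and let $\sigma_1\to-\infty$. The
derivatives in $(z,s)$ solve equations of the same kind and are estimated
successively. Those in $\sigma$ are read off from the equation.
\end{proof}

\begin{lemma}\label{lem:Phi}
Equation \eqref{1D} has a unique solution
$\Phi\sim\sum_{j\geq1}e^{j\lambda\sigma}p_j(z)$. It is nondecreasing in $z$
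and takes values in $[\am,\ap]$. There is $z_f\in\R$ such that
$\Phi-U_0(\cdot-z_f)$ and all its derivatives are $\cO(e^{-\gamma\sigma})$
as $\sigma\to+\infty$, uniformly in $z$, for each $\gamma<\gamma_*$.
\end{lemma}

\begin{proof}
Fix $J>\Lambda/\lambda$ and let $S:=\sum_{j<J}e^{j\lambda\sigma}p_j$. By
Taylor's formula $S$ solves \eqref{1D} up to an error in $\cE_J$. Since
$\deg p_j\leq j$, there is $\delta>0$ such that, for very negative
$\sigma$, $S$ is increasing in $z$ with values in $(\am,\ap)$ on the
interval $|z|\leq\delta e^{-\lambda\sigma}$.

Let $\Phi_i$ be the solution of \eqref{1D} that equals $S$ on this interval
at time $\sigma=-i$, the datum being extended continuously by constants.
It is nondecreasing in $z$ with values in $[\am,\ap]$, and
$|\Phi_i-S|\leq C(e^{\lambda\sigma}\jz)^J$ at $\sigma=-i$. The difference
$\Phi_i-S$ solves a linear equation with $|c|\leq\Lambda$. By the preceding
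proof it is bounded by \eqref{EJ}, uniformly in $i$.

A subsequence of $(\Phi_i)$ converges to an eternal solution $\Phi$, which
is bounded with all its derivatives. The coefficient $c$ in the equation
for $\Phi-S$ then lies in $\cE_0$, so Lemma~\ref{lem:ancient} gives
$\Phi-S\in\cE_J$. The same lemma shows that $\Phi$ is unique and does not
depend on $J$.

For very negative $\sigma$ we have $\Phi(-1,\sigma)<0<\Phi(1,\sigma)$. By
monotonicity Lemma~\ref{lem:FM} applies, and
$Z:=\Phi(\cdot+z_f,\sigma)-U_0=\cO(e^{-\gamma_0\sigma})$ for some $z_f$.
Then $Z_\sigma=\cL Z+\cO(e^{-2\gamma_0\sigma})$ and $Z\to0$. By
Lemma~\ref{lem:L}(b) we may replace $\gamma_0$ by any number less than
$\min(2\gamma_0,\gamma_*)$. Finitely many repetitions reach any
$\gamma<\gamma_*$. Interior estimates give the bounds on the derivatives.
\end{proof}

We set
\[
W_0(z,s,\sigma):=\Phi(z-z_1,\sigma+\lambda^{-1}\ln b),\qquad
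\Theta_0:=z_1+z_f .
\]
Then $W_0\sim\sum_je^{j\lambda\sigma}P_{j,0}$, and $W_0$ tends to
$W_0^\infty:=U_0(z-\Theta_0)$ as $\sigma\to+\infty$. In the next two lemmas
$L$ is a parameter independent of $\ep$, and $\tau=\sigma+L$. Statements on
polynomials in $L$ are meant coefficient by coefficient.

\begin{lemma}\label{lem:W}
Equation \eqref{fast} has a formal solution $\sum_{m\geq0}\ep^mW_m$, where
$W_m(z,s,\sigma,L)$ is a polynomial of degree at most $m$ in $L$, such that
\begin{equation}\label{past}
W_m\sim\sum_je^{j\lambda\sigma}P_{j,m}(z,s,\sigma+L).
\end{equation}
Moreover $W_m-W_m^\infty\in\cD$ for some $W_m^\infty\in\cP[\sigma,L]$, and
$W^\infty:=\sum\ep^mW_m^\infty$ is again a formal solution of \eqref{fast}.
\end{lemma}

\begin{proof}
We argue by induction. For $m\geq1$ the equation is
\begin{equation}\label{Wm}
\partial_\sigma W_m=\partial_z^2W_m+f'(W_0)W_m+H_m .
\end{equation}
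Here $H_m$ is a polynomial in $z$, $\sigma+L$, $W_0,\dots,W_{m-1}$ and their
derivatives, with coefficients smooth in $(s,W_0)$. Its degree in $L$ is at
most $m$. By Lemma~\ref{lem:series}, the series in \eqref{past} solves
\eqref{Wm} formally and has degree at most $m$ in $L$. Its partial sum over
$j<J$ therefore solves \eqref{Wm} up to an error in $\cE_J$. For
$J\lambda>\Lambda$, Lemma~\ref{lem:ancient} removes this error, and the
resulting $W_m$ does not depend on $J$.

To study $\sigma\to+\infty$, translate $z$ by $\Theta_0(s)$. Then
\eqref{Wm} reads $(\partial_\sigma-\cL)W_m=cW_m+H_m$, with $c\in\cD$,
$|c|_0\leq Ce^{-\gamma\sigma}$ and $H_m\in\cP[\sigma]+\cD$. The semigroup
$e^{\sigma\cL}$ is bounded for each norm $|\cdot|_n$. By Gronwall's lemma,
$W_m$ grows at most polynomially in $(z,\sigma)$. Differentiating the
equation, we get the same for its derivatives. Hence $cW_m\in\cD$.

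The operator $\partial_\sigma-\cL$ maps $\cP[\sigma]$ onto itself. Indeed,
on multiples of $U_0'$ one integrates in $\sigma$. On $\ker\Pi$, where
$\cL$ is invertible by Lemma~\ref{lem:L}(a), one applies
$-\sum_{i\geq0}\cL^{-i-1}\partial_\sigma^i$. So, after subtracting an
element of $\cP[\sigma]$ from $W_m$, we are left with a function $Z$ such
that $(\partial_\sigma-\cL)Z\in\cD$. By Duhamel's formula and
Lemma~\ref{lem:L}(b), $Z$ and its derivatives in $s$ converge to multiples
of $U_0'$, with errors $\cO(e^{-\gamma\sigma}\jz^n)$. Interior estimates
handle the other derivatives. Thus $W_m\in\cP[\sigma]+\cD$.

The last assertion holds because $\cD$ is an ideal of $\cP[\sigma]+\cD$ and
$\cP[\sigma]\cap\cD=\{0\}$.
\end{proof}

We can now define the initial values in Theorem~\ref{th:AC}. Since
$U_0'(0)>0$, there is a unique formal series
$\Theta=\sum\ep^k\Theta_k(s,L)$, starting with $\Theta_0$, such that
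\begin{equation}\label{Theta}
W^\infty=0\qquad\text{at }z=\Theta,\ \sigma=-L .
\end{equation}
As $W^\infty|_{\sigma=-L}$ must be shown to respect the degree in $L$, we
include this point in the next lemma.

\begin{lemma}[Matching]\label{lem:match}
Take \eqref{inner} with $\theta(\cdot,0)=\Theta$, put $t=\ep^2\tau$ and
expand in $\ep$. The resulting series $\hat W$ coincides with $W^\infty$.
Moreover $\Theta_k$ has degree at most $k$ in $L$.
\end{lemma}

\begin{proof}
Both series are formal solutions of \eqref{fast} with coefficients in
$\cP[\tau]$, and they have the same first term. Suppose they agree below
order $m$. Then $Z:=\hat W_m-W^\infty_m$ solves $Z_\tau=\cL Z$ in the
variable $z-\Theta_0$. By Lemma~\ref{lem:L}(b), $Z$ tends to a multiple of
$U_0'$ as $\tau\to\infty$. Being a polynomial in $\tau$, it equals this
multiple. Both series vanish at $z=\Theta$, $\tau=0$, so the multiple is
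zero.

For the degree, suppose that $\deg_L\Theta_j\leq j$ for $j<k$, where
$k\geq1$. Write $t=\ep^2(\sigma+L)$ and keep $\sigma$ fixed. By
subsection~\ref{ss:formal}, $\hat W_k$ is the sum of
$-\Theta_kU_0'(z-\Theta_0)$ and of a polynomial of degree at most $k$ in
$L$. On the other hand $\hat W_k=W_k^\infty$ has degree at most $k$ in $L$,
by Lemma~\ref{lem:W}. Hence $\deg_L\Theta_k\leq k$.
\end{proof}

\subsection{Proof of (ii) in Theorem \ref{th:AC}}\label{ss:ii}

Let $k:=K+2$. Choose $M$, and then $n$, such that
\[
\gamma(M-1)\geq\lambda(k+4),\qquad
\frac n2-\frac{(\Lambda+3)M}{\lambda}\geq k+4 .
\]
Put $\bar u:=\uin_n$. In Steps 1 and 2 we prove
\begin{equation}\label{goal}
|u^\ep-\bar u|\leq C(\ep^k+e^{-\gamma\sigma})\qquad
\text{for }|z|\leq L^2,\ t^\ep\leq t\leq T .
\end{equation}
This gives (ii) near the interface, since
$\bar u-\uin_K=\cO(\ep^{K+1}L^C)$ there.

\smallskip
\noindent\emph{Step 1: generation.}
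Let $u^*$ be a bounded function that solves \eqref{fast} up to an error of
size at most $\delta$ on $\{|z|\leq R,\ \tau_0\leq\tau\leq\tau_1\}$, where
$R\leq5L^2$. Suppose that $|u^\ep-u^*|\leq\delta$ at $\tau=\tau_0$. The
difference solves a linear equation whose zeroth order coefficient is at
most $\Lambda+C\ep$. For small $\ep$ the maximum principle gives
\begin{equation}\label{crude}
|u^\ep-u^*|\leq e^{(\Lambda+3)(\tau-\tau_0)}
\Big(\delta+C\,\frac{\cosh z}{\cosh R}\Big).
\end{equation}
For $|z|\leq R-L^2$ the last fraction is smaller than every power of $\ep$.

We first use \eqref{crude} on $0\leq\tau\leq L/2$, with $R=5L^2$ and
$u^*=\sum_{j+m\leq n}\rho^j\ep^mP_{j,m}$. There
$\ep\leq\rho\leq\ep^{1/2}$, so Lemma~\ref{lem:series} allows
$\delta=\ep^{n/2}$. By \eqref{past}, at $\tau=L/2$ this sum differs from
$W^{(n)}:=\sum_{m\leq n}\ep^mW_m$ by $\cO(\ep^{n/2})$.

Next we use \eqref{crude} on $L/2\leq\tau\leq ML$, with $R=4L^2$ and
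$u^*=W^{(n)}$. In this region each derivative of each $W_m$ is $\cO(L^C)$
by Lemma~\ref{lem:W}, so the error in the equation is $\cO(\ep^{n+1}L^C)$.
The total amplification over both intervals is
$\ep^{-(\Lambda+3)M/\lambda}$. Hence $|u^\ep-W^{(n)}|\leq C\ep^{k+4}$ for
$|z|\leq3L^2$.

For $\sigma\geq0$, replacing each $W_m$ by $W^\infty_m$ changes $W^{(n)}$
by $\cO(e^{-\gamma\sigma})$. For $m=0$ this is Lemma~\ref{lem:Phi}, and for
$m\geq1$ the factor $\ep^m$ absorbs the powers of $L$. Finally,
$\sum_{m\leq n}\ep^mW_m^\infty=\bar u+\cO(\ep^{n+1}L^C)$ by
Lemma~\ref{lem:match} and Taylor's formula. Thus
\begin{equation}\label{generated}
|u^\ep-\bar u|\leq C(\ep^{k+4}+e^{-\gamma\sigma})\qquad
\text{for }|z|\leq3L^2,\ t^\ep\leq t\leq t_1:=Mt^\ep .
\end{equation}
At $t=t_1$ the right-hand side is $\cO(\ep^{k+4})$.

\smallskip
\noindent\emph{Step 2: motion.}
We use barriers of the type found in \cite{FM,C1,AHM}. Choose $m_0,\eta>0$
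such that $f'\leq-m_0$ within distance $2\eta$ of $\apm$, and let
$\beta:=\sqrt{m_0}/2$. For $|z|\leq2L^2$ and $t_1\leq t\leq T$ put
\[
w^\pm:=\bar u\big(z\pm(p-\ep^k),s,t\big)\pm q,
\]
\[
p:=\ep^ke^{M_2(t-t_1)},\qquad
q:=M_1\ep^2p+\eta\,\frac{\cosh\beta z}{\cosh2\beta L^2}.
\]
The derivatives of $\bar u$ in $(z,s,t)$ are bounded, and
$\bar u-U_0(z-\theta_0)\to0$ in $C^1$. The translation changes $r$ by at
most $\ep p$ in $A$, $g$ and $\cB$, and each of these carries a factor
$\ep$ in \eqref{N}. Using \eqref{residual} and $q_t\geq0$, we obtain
\[
\pm\cN[w^\pm]\geq\ep^2p\,(M_2\bar u_z-C_1)-q_{zz}-\ep Aq_z-cq .
\]
Here $C_1$ does not depend on $M_1,M_2$. Up to $\cO(\ep)$, $c$ is a value
of $f'$ between $w^\pm$ and $w^\pm\mp q$. Note that $q_{zz}\leq m_0q/4$ and
$|q_z|\leq\beta q$.

Fix $R_0$ such that $|U_0(z-\theta_0)-\apm|\leq\eta/2$ for $\pm z\geq R_0$.
If $|z|\geq R_0$, the last three terms add up to at least $m_0q/2$, while
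$\bar u_z\geq-o(1)$. We take $M_1:=2(C_1+1)/m_0$. If $|z|\leq R_0$, then
$\bar u_z\geq c_1>0$ and $q\leq2M_1\ep^2p$. We take $M_2$ with
$c_1M_2\geq C_1+2M_1(\Lambda+m_0)$. With these choices
$\pm\cN[w^\pm]\geq0$ everywhere, for small $\ep$.

At $t=t_1$ the translation vanishes and $q\geq M_1\ep^{k+2}$, so
$w^-\leq u^\ep\leq w^+$ by \eqref{generated}. On $|z|=2L^2$ we have
$q\geq\eta$, and the same inequalities follow from Lemma~\ref{lem:AHM}
with $\eta/2$. By comparison they hold throughout. Since
$w^\pm-\bar u=\cO(\ep^k)$ for $|z|\leq L^2$, \eqref{goal} is proved.

\smallskip
\noindent\emph{Step 3: away from the interface.}
Recall that $\gamma<\min|f'(\apm)|$. By Lemma~\ref{lem:AHM} with $\eta$
small, the function $Z:=u^\ep-u_n^\pm$ satisfies
\[
\ep^2(Z_t-\Delta Z)=cZ+\cO(\ep^{n+1}),\qquad c\leq-\gamma,
\]
in $\{\pm d\geq C_0\ep,\ t\geq t^\ep\}$, and $\partial_\nu Z=\cO(\ep^n)$ on
$\partial\Omega$. Let $\tilde d$ be equal to $|d|$ near the interface,
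smooth and positive off the interface, and constant near $\partial\Omega$.
Let $\psi\geq1$ be smooth with $\partial_\nu\psi=1$. For $\beta'>0$ small
and $C$ large, the maximum principle gives
\[
|Z|\leq C\big(e^{-\gamma\sigma}+e^{-\beta'\tilde d/\ep}+\ep^n\psi\big).
\]
The middle term is negligible for $|d|\geq\ep L^2$, and
$u_n^\pm-u_K^\pm=\cO(\ep^{K+1})$. This completes the proof of (ii). \qed

\subsection{Proof of (i) and (iii) in Theorem \ref{th:AC}}\label{ss:i}

By Lemma~\ref{lem:AHM}, $\Gamma_t^\ep$ lies in $\{|z|<C_0\}$ and $u^\ep$ has
opposite signs at $z=\pm C_0$. We may assume $C_0>\sup|\theta_0|+1$. On this
set $\bar u_z\geq c>0$. By \eqref{goal}, \eqref{residual} and the interior
gradient estimate at scale $\ep$, we have
$|u_z^\ep-\bar u_z|\leq C(\ep^k+e^{-\gamma\sigma})$ there for $\sigma\geq1$.
So $u^\ep_z>0$ once $\sigma$ exceeds a constant, and $\Gamma_t^\ep$ is a
smooth graph $z=\theta^\ep$. Since $\bar u$ vanishes at
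$z=\sum_{j\leq n}\ep^j\theta_j$, (i) follows from \eqref{goal}.

The formula for $\Theta_{0,0}$ is the definition of $\Theta_0$. To find
$\Theta_{1,1}$ we solve \eqref{Pjm} at level two, with coefficients taken
at $r=t=u=\ep=0$. The polynomial $P_{0,2}$ is affine in $z$. From
$(\lambda-\partial_z^2)P_{2,0}=\frac12f''P_{1,0}^2$ we get
$\partial_z^2P_{2,0}=f''b^2/\lambda$. Finally
\[
(\partial_\tau-\partial_z^2)P_{1,1}=Ab+\lambda_1P_{1,0},\qquad
\lambda_1:=f''P_{0,1}-g_u ,
\]
and $P_{1,1}|_{\tau=0}$ is quadratic with second derivative
$\partial_\nn^2u_0-f''b^2/\lambda$. Therefore
\[
\partial_\tau P_{1,1}=\beta_1b+\lambda_1P_{1,0},\qquad
\beta_1:=\frac{\partial^2_\nn u_0}{b}-\frac{f''b}{\lambda}+A .
\]
The source $H_1$ does not depend on $L$, so $\partial_LW_1$ solves
$Z_\sigma=Z_{zz}+f'(W_0)Z$. So does
$\beta_1\partial_zW_0+(\lambda_1/\lambda)\partial_\sigma W_0$. By
\eqref{past} and the last display, their series at $\sigma=-\infty$ have
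the same terms for $j\leq1$. These terms determine all the others, so the
two functions coincide by Lemma~\ref{lem:ancient}.

Letting $\sigma\to+\infty$ gives
$\partial_LW_1^\infty=\beta_1U_0'(z-\Theta_0)$. On the other hand,
Lemma~\ref{lem:match} gives
\[
W_1^\infty=U_1(z-\Theta_0,s,0)-\Theta_1U_0'(z-\Theta_0).
\]
Hence $\Theta_{1,1}=-\beta_1$. In view of \eqref{limit}, this is the
formula in (iii). \qed

\begin{proof}[Proof of Corollary \ref{cor:rate}]
By the uniqueness in Lemma~\ref{lem:Phi}, $\Phi$ is odd in $z$, so $z_f=0$
and $\Theta_0=0$. Also $U_1=0$ and $R_0=A_r\xi U_0'$. As $U_0'$ is even,
$F_0=0$, and thus $\theta_0=0$. By (i),
$\ep\theta^\ep=\ep^2L\theta_{1,1}+\cO(\ep^2)$. This gives the formula with
$c(t)=\lambda^{-1}\max|\theta_{1,1}(\cdot,t)|$. By (iii),
$\partial_t\theta_{1,1}=\cJ\theta_{1,1}$ with initial value
$-\partial_\nn^2u_0/|\nabla u_0|$. Forward and backward uniqueness for this
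linear parabolic equation give the last two assertions.
\end{proof}

\subsection{Uniform smoothness along the layer}\label{ss:smooth}

We now place ourselves in the setting of Theorem~\ref{th:RD} and write
$u,v$ for $u^\ep,v^\ep$. To cover both problems we let $g$ depend on
$(x,t,u,v,\ep)$. Let $r_0>0$ be such that the coordinates attached to
$\Gamma_t$ are valid for $|r|\leq2r_0$, $0<t\leq T_1$.

As in \cite{WW,NW}, we locate the layer by an orthogonality condition. By
Lemma~\ref{lem:AM}, interior estimates and the implicit function theorem,
there is a smooth function $\vartheta(s,t)=\theta^\ep+o(1)$ such that
\begin{equation}\label{orth}
\phi(\xi,s,t):=u(\xi+\vartheta,s,t)-U_0(\xi)\quad\text{satisfies}\quad
\int_{-L^2}^{L^2}\phi\,U_0'\,d\xi=0 .
\end{equation}
Indeed the derivative of this integral with respect to $\vartheta$ is close
to $c_0^{-1}$. We have $\phi=o(1)$. We set $\zeta:=\ep\vartheta=\cO(\ep)$
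and regard $v$ too as a function of $(\xi,s,t)$.

\smallskip
\noindent\emph{Conventions.}
A \emph{slab} is a set $Q=\{|\ep\xi|\leq r_1,\ s\in\Sigma,\
t_1\leq t\leq t_2\}$ with $0<r_1<r_0$ and $0<t_1<t_2<T_1$. Constants are
locally uniform in $(r_1,t_1,t_2)$. We write $Q^+$ for the slab enlarged by
$\sqrt\ep$ in $\ep\xi$ and in $t$. The symbol $\partial_s$ stands for a
smooth vector field on $\Sigma$. A \emph{scaled derivative} is a product,
possibly empty, of operators $\partial_\xi$, $\ep\partial_s$,
$\ep^2\partial_t$. A \emph{tangential derivative} of order $i+2j$ is a
product $\partial_s^i\partial_t^j$. By interior estimates and \eqref{orth},
all scaled derivatives of $\phi$, $v$ and $\vartheta$ are bounded on slabs.

We write $F\preceq\ep^p$ if each scaled derivative of $F$ is
$\cO(\ep^{p-\delta})$ on each slab, for each $\delta>0$. We write
$\|F\|_k\preceq\ep^p$ if this holds for all tangential derivatives of $F$
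of order at most $k$. Two consequences of the Landau-Kolmogorov
interpolation inequalities will be used.
\begin{itemize}
\item[(I1)] If $F\preceq\ep^{p'}$ for some $p'$, then to prove
$F\preceq\ep^p$ it suffices to bound $F$ itself. Indeed, on cubes of unit
scaled size, $\|F\|_{C^i}\leq C\|F\|_{C^0}^{1-i/l}\|F\|_{C^l}^{i/l}$ with
$l$ as large as we wish. All the functions below satisfy the proviso.
\item[(I2)] If $F\preceq\ep^p$ and $\|F\|_k\preceq\ep^{p'}$, with $k$ even
and $p'\leq p$, then $\|F\|_j\preceq\ep^{p+(p'-p)j/k}$ for $j\leq k$.
Consequently $\|\cdot\|_k$ of a product is estimated by putting all the
derivatives on one factor at a time. Likewise
$\|\Psi(F)\|_k\preceq\ep^{\min(0,p')}$ if $\Psi$ is smooth and $F$ is
bounded.
\end{itemize}

\smallskip
\noindent\emph{The equations.}
Let $\cB'$ be the operator $\cB$ at $r=\ep\xi$, and put
\[
\cM:=\ep^2(\partial_t-\cB')-\cL,\qquad
\omega:=\ep(\zeta_t-\Delta_{\Gamma_t}\zeta).
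\]
Let $[\phi]$ denote any scaled derivative of $\phi$. Let $\sS$ denote any of
\[
[\phi],\qquad \ep\zeta_t,\qquad \ep\partial_s^2\zeta,\qquad
\partial_s\zeta\,\partial_s\zeta .
\]
Let $\Psi$ denote smooth functions of $\xi,s,t,v,\zeta,\partial_s\zeta$ and
finitely many $\sS$, whose derivatives are bounded uniformly in $\ep$. Then
\eqref{shifted}, with $U=U_0+\phi$ and $\theta=\vartheta$, takes the form
\begin{equation}\label{phi}
\cM\phi=\omega U_0'+|\nabla_{\Gamma_t}\zeta|^2U_0''+R,
\end{equation}
where $R$ is a finite sum of terms
\begin{equation}\label{R}
[\phi]\,\sS\,\Psi,\qquad [\phi]\,\partial_s\zeta\,\Psi,\qquad
\zeta\,\sS\,\Psi,\qquad \ep\Psi .
\end{equation}
The first two types contain the quadratic part of $f$ and the terms of the
bracket in \eqref{shifted} that involve $\phi$. The last two contain
$\ep(AU_\xi-g)$ and the errors made by freezing $r=\ep\xi+\zeta$ in the
coefficients. For the latter, note that $\xi U_0'$ and $\xi U_0''$ are
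bounded.

Multiply \eqref{phi} by $U_0'$, integrate and use \eqref{orth}. Up to terms
whose derivatives are all smaller than any power of $\ep$, we get
\begin{equation}\label{omega}
\omega=-c_0\int_{-L^2}^{L^2}
\big(R+\ep^2(\cB'-\Delta_{\Gamma_t})\phi\big)U_0'\,d\xi .
\end{equation}
Here $\ep^2(\cB'-\Delta_{\Gamma_t})\phi$ is a sum of terms
$\ep\xi[\phi]\Psi$, in which $\Psi$ depends only on $(\ep\xi,s,t,\ep)$.

\begin{lemma}\label{lem:M}
If $\psi$ is smooth and $\int_{-L^2}^{L^2}\psi U_0'\,d\xi=0$ for all
$(s,t)$, then, for small $\ep$,
\[
\sup_Q|\psi|\leq C\sup_{Q^+}|\cM\psi|+2^{-L^2}\sup_{Q^+}|\psi| .
\]
\end{lemma}

\begin{proof}
Let $Q_\ell$ be $Q$ enlarged by $\ell$ in $\xi$ and by $\ell\ep^2$ in $t$.
It suffices to find $\ell$ such that, for small $\ep$,
\[
\sup_Q|\psi|\leq\tfrac12\sup_{Q_\ell}|\psi|+\ell\sup_{Q_\ell}|\cM\psi|,
\]
and to iterate this $\lceil L^2\rceil$ times. If there is no such $\ell$,
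we find $\ell_i\to\infty$, $\ep_i\leq\ell_i^{-2}$ and functions $\psi_i$
with $|\psi_i|\leq1$ and $|\cM\psi_i|\leq1/\ell_i$ on $Q_{\ell_i}$, such
that $|\psi_i|\geq1/2$ at a point $(\xi_i,s_i,t_i)\in Q$. Rescale $s$ by
$\ep_i$ and $t$ by $\ep_i^2$ around this point. By interior estimates, a
subsequence converges to a bounded nonzero eternal solution of a limit
equation.

If $\xi_i\to\pm\infty$, this equation has constant coefficients and zeroth
order coefficient $f'(\apm)<0$. This contradicts the maximum principle. If
$(\xi_i)$ is bounded, the equation is $\psi_\tau=\Delta_y\psi+\cL\psi$, and
$\Pi\psi=0$. Its solution operator is $e^{\tau\Delta_y}e^{\tau\cL}$, so
Lemma~\ref{lem:L}(b) forces $\psi=0$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $k$ we have $\|\phi\|_k\preceq\ep$ and $\|\zeta\|_k\preceq\ep$.
All tangential derivatives of $v$ and of $\ep^{-1}v_\xi$ are bounded on
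slabs.
\end{lemma}

\begin{proof}
\emph{Step 1: $\sS\preceq\ep$.} Let $Z$ be the supremum over a slab of
\[
|\phi|+|\ep\zeta_t|+|\ep\nabla^2\zeta|+|\nabla\zeta|^2 .
\]
First we check that $Z=o(1)$. By interpolation $[\phi]=o(1)$, so $\cM\phi$
and $R$ are $o(1)$. Since $U_0'$ and $U_0''$ are linearly independent,
\eqref{phi} shows that $\omega$ and $\nabla\zeta$ are $o(1)$. Then so is
$\ep\nabla^2\zeta$, by interpolation, and hence so is $\ep\zeta_t$.

Fix a small $\delta>0$ and put $E:=Z^{3/2-\delta}+\ep$. Each of the
following estimates holds after shrinking the slab by $\cO(\sqrt\ep)$. By
interpolation $|[\phi]|\leq CZ^{1-\delta}$. Hence $|R|+|\omega|\leq CE$, by
\eqref{R} and \eqref{omega}. In the variables $(s/\ep,t/\ep^2)$, the
bounded function $\vartheta$ solves a heat equation with right-hand side
$\omega$. As $\omega$ has bounded derivatives, its parabolic H\"older
seminorm of exponent $\delta$ is at most $CE^{1-\delta}$. The Schauder
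estimate on cylinders of radius $\ell:=E^{-1/2}\leq\ep^{-1/2}$ gives
\[
\ell|\nabla\zeta|+\ell^2\big(|\ep\nabla^2\zeta|+|\ep\zeta_t|\big)
\leq C\big(1+\ell^2E+\ell^{2+\delta}E^{1-\delta}\big)\leq CE^{-3\delta/2}.
\]
Thus $|\nabla\zeta|^2+|\ep\nabla^2\zeta|+|\ep\zeta_t|\leq CE^{1-3\delta}$.
By \eqref{phi} and Lemma~\ref{lem:M}, the same bound holds for $|\phi|$.
So the supremum $Z'$ over the smaller slab satisfies
\[
Z'\leq C(Z^{5/4}+\ep^{1-3\delta})\leq\tfrac12Z+C\ep^{1-3\delta}.
\]
We iterate $\lceil L^2\rceil$ times, which shrinks the slab by $o(1)$ only.
Together with (I1) this gives $\sS\preceq\ep$.

\smallskip
\emph{Step 2: if $k$ is even and $\|v\|_k\preceq1$, then
$\|\phi\|_k\preceq\ep$ and $\|\zeta\|_{k+2}\preceq1$.} For $k=0$ this is
Step 1. Let $k\geq2$, and suppose that
\begin{equation}\label{hyp}
\|\phi\|_k\preceq\ep^p,\qquad \|\ep\zeta\|_{k+2}\preceq\ep^p
\end{equation}
for some $p\leq1$. This is true for $p=-k$. We show that $p$ can be
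replaced by $p':=\min(1,p+c)$, where $c:=1/(k+2)$; finitely many
repetitions then give $p=1$.

Since $\zeta\preceq\ep$, (I2) gives $\|\zeta\|_j\preceq\ep^{1-(2-p)cj}$ for
$j\leq k+2$. By the Leibniz rule,
\begin{equation}\label{grad}
\|\partial_s\zeta\,\partial_s\zeta\|_k\preceq\ep^p .
\end{equation}
We therefore have
\[
\sS\preceq\ep,\quad \|\sS\|_k\preceq\ep^p,\quad
\partial_s\zeta\preceq\ep^{1/2},\quad
\|\zeta\|_{k+1}\preceq\ep^{p-1+c},\quad \|\Psi\|_k\preceq\ep^{p'-1}.
\]
Applying the product rule of (I2) to each term in \eqref{R}, we find
$\|R\|_k\preceq\ep^{p'}$. By \eqref{omega}, $\|\omega\|_k\preceq\ep^{p'}$.
This bound includes scaled derivatives, so the parabolic $C^{k+\delta}$
norm of $\omega$ is $\cO(\ep^{p'-2\delta})$ for all small $\delta$. The
Schauder estimate and (I1) yield $\|\ep\zeta\|_{k+2}\preceq\ep^{p'}$.

Then \eqref{grad} holds with $p'$, and \eqref{phi} gives
$\|\cM\phi\|_k\preceq\ep^{p'}$. Let $\partial$ be a tangential derivative
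of order at most $k$. The commutator of $\partial$ and $\cM$ is $\ep^2$
times a tangential operator of order at most $k+1$, each term of which
contains a factor $\partial_s$. Applied to $\phi$, it is therefore
$\preceq\ep^{p+1}$. Hence $\cM\partial\phi\preceq\ep^{p'}$. Since
$\partial\phi$ inherits the orthogonality \eqref{orth}, Lemma~\ref{lem:M}
and (I1) give $\|\phi\|_k\preceq\ep^{p'}$.

\smallskip
\emph{Step 3: if $k$ is even and $\|v\|_k\preceq1$, then
$\|v\|_{k+2}\preceq1$.} In the variables $(\varrho,s,t)$, with
$\varrho:=\ep\xi$, the equation for $v$ is
\[
v_t=D(1+|\nabla\zeta|^2)v_{\varrho\varrho}
-2D\nabla\zeta\cdot\nabla v_\varrho+\tilde\cB v
+(\tilde A+\zeta_t-\tilde\cB\zeta)v_\varrho+h(U_0+\phi,v).
\]
Its leading coefficients converge uniformly to smooth ones. By Step 2, all
coefficients and the source satisfy $\|\cdot\|_k\preceq1$; note that
tangential derivatives annihilate $U_0(\xi)$. The constant in the interior
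$W^{2,1}_q$ estimate \cite{LSU} depends polynomially on the size of the
first order coefficients. We apply this estimate to the tangential
derivatives $\partial v$ of order at most $k$, in increasing order. The
commutators involve only functions already estimated. We obtain
$\|\partial v\|_{W^{2,1}_q}=\cO(\ep^{-\delta})$ for all $q<\infty$ and
$\delta>0$.

Let $w$ be a tangential derivative of $v$ of order at most $k+2$. Its mean
of order $q$ over a cube of unit scaled size is thus
$\cO(\ep^{-\delta-(N+2)/q})$. Also $w\preceq\ep^{-k-2}$. Interpolating as
in (I1), with $q$ large, we get $w\preceq1$.

\smallskip
\emph{Step 4: conclusion.} Since $v\preceq1$, Steps 2 and 3 apply for every
even $k$. By (I2), $\zeta\preceq\ep$ and $\|\zeta\|_l\preceq1$ for
arbitrarily large $l$ imply $\|\zeta\|_k\preceq\ep$. In particular all
tangential derivatives of $\phi$ and $\zeta$ are bounded. Repeating the
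estimates of Step 3, now without loss, we see by induction on the order
that each $\partial v$ is bounded in $W_q^{2,1}$ for all $q<\infty$. By the
Sobolev embedding, $\partial v$ and $\partial v_\varrho$ are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{th:RD}}

The level set is given by $\xi=\xi_*(s,t)$, where
$U_0(\xi_*)+\phi(\xi_*,s,t)=a$. By Lemma~\ref{lem:smooth} and implicit
differentiation, $\|\xi_*\|_k\preceq\ep$ for all $k$. Since
$\ep\theta^\ep=\zeta+\ep\xi_*$, the bound on the height follows. The bounds
on $y_0^\ep$ and $y_1^\ep$ follow from Lemma~\ref{lem:smooth}, (I1) and the
chain rule. Those on $U^\ep_k,Y^\ep_k,A^\ep_k$ then follow from
Lemma~\ref{lem:L}(a). This proves (i).

From now on $(z,s,t)$ are the coordinates attached to $\Gamma^\ep_t$, and
$A$ refers to $\Gamma_t^\ep$. We write $F=\cO_*(\ep^p)$ if each derivative
of $F$ in $(z,s,t)$ is $\cO(\ep^{p-\delta})$ on $|z|\leq CL^2$, for all
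$C,\delta>0$, locally uniformly in $t\in(0,T_1)$. As in (I1), once $F$ is
known to be $\cO_*$ of some power, it suffices to bound $F$ itself.

By (i), the old coordinates $(\varrho,s)$ are functions of $(\ep z,s,t)$
that are bounded in every $C^m$. Moreover $\varrho=\ep\xi_*$ at $z=0$, and
the two normals differ by $\cO(\ep^{1-\delta})$. Hence
$\xi=z+\cO_*(\ep)$. Lemma~\ref{lem:smooth} now gives
$u=U_0(z)+\cO_*(\ep)$ and $v=y_0^\ep+\cO_*(\ep)$. Put
\[
e_K:=u-\sum_{k\leq K}\ep^kU_k^\ep,\qquad
\tilde e_K:=v-\sum_{k\leq K}\ep^kY_k^\ep,\qquad
a_K:=\ep\Big(A|_{r=0}-\sum_{k<K}\ep^kA^\ep_k\Big).
\]
We claim that all three are $\cO_*(\ep^{K+1})$. We have just seen this for
$K=0$.

Assume it for $K-1$. Then $e_K$, $\tilde e_K$ and $a_K$ are $\cO_*(\ep^K)$.
The truncated series satisfy \eqref{formalRD} up to $\cO_*(\ep^{K+1})$.
Subtracting from the exact equations, we get
\[
\cL e_K+a_KU_0'=\cO_*(\ep^{K+1}),\qquad
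\partial_z^2\tilde e_K=\cO_*(\ep^{K+1}),
\]
with $e_K=\tilde e_K=\partial_z\tilde e_K=0$ at $z=0$. Two integrations
give the claim for $\tilde e_K$. Multiplying the first equation by $U_0'$
and integrating over $|z|\leq L^2$ gives it for $a_K$. Then
$\cL e_K=\cO_*(\ep^{K+1})$. We integrate \eqref{wronski} first from
$\pm2CL^2$ and then from $0$. For $|z|\leq CL^2$ the boundary terms
contribute $\cO(e^{-cL^2})$, so $e_K=\cO_*(\ep^{K+1})$. The claim is
proved.

The claim gives the expansions of $u$ and $v$ in (ii). Applied with $K+2$,
it gives the law of motion, because $A|_{r=0}=V_n+(N-1)\kappa$ and
$A^\ep_{K+1}$ is bounded in $C^m$.

Finally, $U_1^\ep$ solves $\cL U_1^\ep=G-(\Pi G)U_0'$, where
$G=g(X+\ep\theta^\ep\nn,t,U_0,y_0^\ep,0)$. By Lemma~\ref{lem:AHM} and the
Lipschitz continuity of $\tilde v$ in $x$, we have
$y_0^\ep=\tilde v(X,t)+\cO(\ep)$. Hence $U_1^\ep=U_1+\cO(\ep)$ by
Lemma~\ref{lem:L}(a), and (iii) follows from (ii) with $K=1$. \qed

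%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AFLM} H. Abels, M. Fei, Y. Liu and M. Moser, \emph{Higher order
convergence for the sharp interface limit of 3D Navier-Stokes/Allen-Cahn
systems}, arXiv:2606.30532.

\bibitem{AAKM} M. Alfaro, D. Antonopoulou, G. Karali and H. Matano,
\emph{Generation of fine transition layers and their dynamics for the
stochastic Allen-Cahn equation}, arXiv:1812.03804.

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, \emph{The singular
limit of the Allen-Cahn equation and the FitzHugh-Nagumo system},
J. Differential Equations \textbf{245} (2008), 505--565.

\bibitem{AM} M. Alfaro and H. Matano, \emph{On the validity of formal
asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo system
with generic initial data}, Discrete Contin. Dyn. Syst. Ser. B \textbf{17}
(2012), 1639--1649; arXiv:1111.3540.

\bibitem{AT} J. An-Lacroix and K. Tashiro, \emph{Parabolic free boundary
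phase transition and mean curvature flow}, arXiv:2512.14437.

\bibitem{BP} G. Bellettini and M. Paolini, \emph{Quasi-optimal error
estimates for the mean curvature flow with a forcing term}, Differential
Integral Equations \textbf{8} (1995), 735--752.

\bibitem{BH} H. Berestycki and F. Hamel, \emph{Generalized travelling waves
for reaction-diffusion equations}, Contemp. Math. \textbf{446} (2007),
101--123.

\bibitem{C1} X. Chen, \emph{Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations \textbf{96}
(1992), 116--141.

\bibitem{C2} X. Chen, \emph{Generation and propagation of interfaces in
reaction-diffusion systems}, Trans. Amer. Math. Soc. \textbf{334} (1992),
877--913.

\bibitem{CHL} X. Chen, D. Hilhorst and E. Logak, \emph{Mass conserved
Allen-Cahn equation and volume preserving mean curvature flow},
arXiv:0902.3625.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions
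of nonlinear diffusion equations to travelling front solutions}, Arch.
Rational Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{FLS} J. Fischer, T. Laux and T. M. Simon, \emph{Convergence rates
of the Allen-Cahn equation to mean curvature flow: a short proof based on
relative entropies}, arXiv:2002.11994.

\bibitem{HLR} M. Hairer, K. L\^e and T. Rosati, \emph{The Allen-Cahn
equation with generic initial datum}, arXiv:2201.08426.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math.
Soc., Providence, 1968.

\bibitem{MS1} P. de Mottoni and M. Schatzman, \emph{Development of
interfaces in $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{116}
(1990), 207--220.

\bibitem{MS2} P. de Mottoni and M. Schatzman, \emph{Geometrical evolution
of developed interfaces}, Trans. Amer. Math. Soc. \textbf{347} (1995),
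1533--1589.

\bibitem{NW} H. T. Nguyen and S. Wang, \emph{Second order estimates for
transition layers and a curvature estimate for the parabolic Allen-Cahn},
arXiv:2003.11886.

\bibitem{WW} K. Wang and J. Wei, \emph{Second order estimates on transition
layers}, arXiv:1810.09599.

\end{thebibliography}

\end{document}
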